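\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\half}{{1/2}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ts}{\par\medskip\noindent{\bf Proof.}\ \ }

\begin{document}

\title[Half twists and Kuga-Satake varieties]
{Half twists and Kuga-Satake varieties: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen decomposed the Kuga-Satake Hodge structure of a weight two Hodge
structure $V$, with $\dim V^{2,0}=1$ and CM by an imaginary quadratic field
$K$, into twists of the exterior powers of $V$ over $K$. We prove his theorem
by writing down the isomorphism. The argument is linear algebra: it uses
neither half-spin representations nor Galois descent.
\end{abstract}

\maketitle
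\begin{center}
{\sc Introduction}
\end{center}
\vskip15pt

Let $V$ be a polarized weight two Hodge structure with $\dim V^{2,0}=1$ on
which an imaginary quadratic field $K$ acts. Extending work of Voisin
\cite{V}, van Geemen \cite[Theorem 3.10]{vG} showed that the Kuga-Satake Hodge
structure on the even Clifford algebra $C^+(V)$ is a sum of copies of the half
twists $(\wedge^k_KV)(k-1)_\half$. He finds the summands by splitting the spin
representation over $K$, descending to $\QQ$ and restricting to a unitary Lie
algebra. He then computes their Hodge structures from the weights. Mayanskiy's
treatment of the spin representation for general CM-fields \cite{M} also
proceeds by splitting and descent.

We start instead from the exterior algebra $\wedge_KV$. The rational Clifford
algebra acts on it by wedge product and contraction, and evaluation on half of
the standard basis identifies $C^+(V)$ with a sum of copies of $\wedge_KV$.
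Both this fact and the half twist come from a single formula, for the action of
the product of a vector with an imaginary multiple of itself. The module is
classical (\cite{C}, and \cite[\S 5]{ABS} for complex hermitian spaces). What
we add is the evaluation isomorphism over $\QQ$, which replaces the structure
theory of the Clifford algebra and the descent.

The first section fixes notation. The second contains the formula (Lemma
\ref{key}) and the isomorphism (Proposition \ref{eval}). In the last section we
deduce van Geemen's result, Theorem \ref{main}, from these two statements
alone. There we also give a short proof of his description of the irreducible
summands and their endomorphisms, which the theorem no longer requires.

\section{Definitions and conventions}

\subsection{Hodge structures with an action of $K$.}\label{conv}
Let $K=\QQ(\phi)$, with $\phi^2=-d\in\QQ_{<0}$, and fix an embedding
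$\sigma:K\hookrightarrow\CC$. It identifies $K\otimes_\QQ\RR$ with $\CC$, so
$M_\RR:=M\otimes_\QQ\RR$ is a complex vector space for every $K$-vector space
$M$. A rational Hodge structure $h:\CC^*\rightarrow GL(M_\RR)$ is of CM-type
with field $K$, in the sense of \cite{vG}, if all $h(z)$ are complex linear.

Let $M_\sigma$ and $M_{\bar\sigma}$ be the eigenspaces of $K$ in
$M\otimes_\QQ\CC$. The projections of $M_\RR$ to these spaces are bijections
which commute with $h$. The first is linear and the second is antilinear.
Therefore
\begin{equation}\label{types}
\{w\in M_\RR:\;h(z)w=z^p\bar z^qw\ \ \forall z\}
\quad\text{projects onto}\quad M^{p,q}_\sigma
\quad\text{and onto}\quad M^{q,p}_{\bar\sigma}.
\end{equation}

\subsection{Twists and exterior powers.}\label{twists}
The Tate twist $M(n)$ and the half twists $M_\half$, $M_{-\half}$ for the
CM-type $\{\sigma\}$ have underlying space $M$. They are defined
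\cite[2.4, 2.6]{vG} by the representations
$$
(z\bar z)^{-n}h(z),\qquad z^{-1}h(z),\qquad z\,h(z)
$$
respectively. The Hodge structure on $\wedge^k_KM$ is given by $\wedge^kh(z)$
acting on $(\wedge^k_KM)_\RR=\wedge^k_\CC M_\RR$. Its complexification is
$\wedge^kM_\sigma\oplus\wedge^kM_{\bar\sigma}$, so for $k\geq1$ it is the
sub-Hodge structure of $\wedge^k_\QQ M$ used in \cite[3.9]{vG}. For $k=0$ we
get $K$ with trivial $h$. The CM-type Hodge structure of weight one on $K$ is
$K_{-\half}$.

\subsection{The hermitian form.}\label{setup}
From now on $(V,h,\psi)$ is a polarized Hodge structure of weight two, with
$\dim V^{2,0}=1$, of CM-type with field $K$. As in \cite[2.10]{vG}, this
includes the condition $\psi(xv,w)=\psi(v,\bar xw)$ for $x\in K$. We put
$m:=\dim_KV$, and we take for $\sigma$ the embedding through which $K$ acts on
$V^{2,0}$. Let
$$
H(v,w):=\psi(v,w)+\phi^{-1}\psi(v,\phi w).
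$$
Then $H(v,\phi w)=\phi H(v,w)$. Since $\psi$ is symmetric and
$\psi(v,\phi w)$ is alternating, $H$ is a hermitian form with
$H(v,v)=\psi(v,v)$.

By (\ref{types}) there is a decomposition into complex subspaces
\begin{equation}\label{line}
V_\RR=\CC e\oplus W,\qquad h(z)=z^2\ \text{ on }\CC e,\qquad
h(z)=z\bar z\ \text{ on }W.
\end{equation}
As $\psi$ is a polarization, the summands are orthogonal for $\psi$, hence for
$H$, and $\psi$ is negative definite on $\CC e$ and positive definite on $W$.
We scale $e$ so that $H(e,e)=-1$.

\section{The Clifford algebra via exterior powers}

\subsection{The module $S$.}\label{module}
The Clifford algebra $C(V)$ is the $\QQ$-algebra generated by $V$ with the
relations $v\cdot v=\psi(v,v)$. It has dimension $2^{2m}$, and its even part
$C^+(V)$ has dimension $2^{2m-1}$. We write a dot for products in $C(V)$ and
for its action on modules, and no dot for multiplication by scalars. Let
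$$
S_k:=\wedge^k_KV,\qquad S:=S_0\oplus\ldots\oplus S_m=S^+\oplus S^-,
$$
where $S^+$ is the even part and $S^-$ the odd part. Both have dimension $2^m$
over $\QQ$.

For $v\in V$ we have two $K$-linear operators on $S$: the product
$\epsilon_v(s):=v\wedge s$ and the contraction
$$
\iota_v(w_1\wedge\ldots\wedge w_k):=
\sum_j(-1)^{j-1}H(v,w_j)\,w_1\wedge\ldots\wedge\widehat{w_j}\wedge\ldots\wedge w_k.
$$
They satisfy $\epsilon_v^2=\iota_v^2=0$ and
$\epsilon_v\iota_v+\iota_v\epsilon_v=H(v,v)$, so
$(\epsilon_v+\iota_v)^2=\psi(v,v)$. Thus the $\QQ$-linear map
$v\mapsto\epsilon_v+\iota_v$ makes $S$ a left $C(V)$-module, on which $C(V)$
acts by $K$-linear maps.

\subsection{Lemma.}\label{key}
{\it
Let $v\in V$ and let $x\in K$ with $\bar x=-x$. Then $v\cdot(xv)\in C^+(V)$
acts on $S$ as
$$
x\bigl(H(v,v)-2\epsilon_v\iota_v\bigr).
$$
In particular, if $s$ lies in the exterior algebra of the $H$-orthogonal
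complement of $v$, it multiplies $s$ by $xH(v,v)$ and $v\wedge s$ by
$-xH(v,v)$. The same holds on $S_\RR$ for $v\in V_\RR$ and $x\in i\RR$.
}

\ts
The vector $xv$ acts as $x\epsilon_v+\bar x\iota_v=x(\epsilon_v-\iota_v)$, and
$$
(\epsilon_v+\iota_v)(\epsilon_v-\iota_v)=\iota_v\epsilon_v-\epsilon_v\iota_v
=H(v,v)-2\epsilon_v\iota_v.
$$
For $s$ as in the statement, $\iota_vs=0$ and $\iota_v(v\wedge s)=H(v,v)s$.
\qed

\subsection{A basis of $S$.}\label{basis}
Choose an $H$-orthogonal $K$-basis $v_1,\ldots,v_m$ of $V$ and put
$$
d_j:=H(v_j,v_j)\in\QQ^*,\qquad u_j:=d_j^{-1}\,v_j\cdot(\phi v_j)\in C^+(V).
$$
The vectors $s_I:=v_{i_1}\wedge\ldots\wedge v_{i_k}$, for
$I=\{i_1<\ldots<i_k\}\subset\{1,\ldots,m\}$, are a $K$-basis of $S$. The lemma
and the definition of the action give
\begin{equation}\label{action}
u_j\cdot s_I=\begin{cases}\phantom{-}\phi s_I&(j\notin I),\\
-\phi s_I&(j\in I),\end{cases}
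\qquad\qquad v_j\cdot s_I\in\QQ^*s_{I\triangle\{j\}},
\end{equation}
where $\triangle$ is the symmetric difference. So any non-zero element of a
line $Ks_I$ generates the module $S$: applying $u_m$ gives the whole line, and
applying the $v_j$ then gives all the other lines.

\subsection{Proposition.}\label{eval}
{\it
The evaluation map
$$
\ev:C(V)\longrightarrow\bigoplus_{I\subset\{1,\ldots,m-1\}}S,\qquad
a\longmapsto(a\cdot s_I)_I,
$$
is an isomorphism of left $C(V)$-modules. It restricts to an isomorphism of
left $C^+(V)$-modules
$$
C^+(V)\cong S^{\oplus 2^{m-2}}\quad(m\geq2),\qquad\qquad C^+(V)\cong S_0\quad(m=1).
$$
}

\ts
For $I\subset\{1,\ldots,m-1\}$ let $p_I:=\prod_{j<m}(u_m\pm u_j)$, with the
minus sign exactly when $j\in I$. Let $I'$ be any subset of
$\{1,\ldots,m-1\}$. By (\ref{action}), the $j$-th factor of $p_I$ kills
$s_{I'}$ if $j\in I\triangle I'$ and multiplies it by $2\phi$ otherwise. Hence
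$\ev(p_I)$ has $I$-th component $(2\phi)^{m-1}s_I$, a generator of $S$, and its
other components are zero. The image of $\ev$ is a submodule, so $\ev$ is
surjective. Both sides have dimension $2^{2m}$, so it is bijective.

For $a\in C^+(V)$ the component $a\cdot s_I$ lies in $S^+$ if $|I|$ is even and
in $S^-$ if $|I|$ is odd. Comparing dimensions again, $C^+(V)$ maps onto the
sum of these spaces. If $m\geq2$ each parity occurs $2^{m-2}$ times. If $m=1$
the only summand is $S^+=S_0$.
\qed

\subsection{Remark.}\label{same}
We check that the $S_k$ are the spaces so named in \cite[3.6, 3.8]{vG}. Let
$V_\pm\subset V\otimes_\QQ K$ be the two isotropic eigenspaces of $\phi$. The
components of $w\in V$ are
$w^\pm=\frac12(w\otimes1\pm\phi w\otimes\phi^{-1})$. Let
$f\in C(V)\otimes K$ be the product of a basis of $V_-$. Van Geemen's $S_k$
consists of the elements $y+\bar y\in C(V)$ with $y\in(\wedge^kV_+)\cdot f$.

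Since $v^-\cdot f=0$ and $v^-\cdot w^++w^+\cdot v^-=H(v,w)$, the injective map
$$
t:S\longrightarrow C(V)\otimes K,\qquad
w_1\wedge\ldots\wedge w_k\longmapsto w_1^+\cdots w_k^+\cdot f,
$$
is $C(V)$-linear. So is $s\mapsto t(s)+\overline{t(s)}$, which sends our $S_k$
onto his. This map is injective too. Indeed, if $t(s)=-\overline{t(s)}$, then
$t(s)$ is killed on the right by both $V_-$ and $V_+$, hence by the unit $v_1$.

\section{Summands of the Kuga-Satake Hodge structure}

\subsection{}\label{ks}
We use the construction of Kuga and Satake \cite{KS} with the conventions of
\cite[5.5, 5.6]{vG2}. Take $f_1,f_2\in V_\RR$ such that
$f_1\otimes1+f_2\otimes i$ spans $V^{2,0}$ and $\psi(f_1,f_1)=-1$. Then
$h_s(a+bi)$ is the map $y\mapsto(a-bf_1\cdot f_2)\cdot y$ on $C^+(V)_\RR$. By
(\ref{types}) and (\ref{line}), $V^{2,0}$ is spanned by
$e\otimes1-(ie)\otimes i$. Hence
$$
h_s(a+bi)=a+bJ,\qquad J:=e\cdot(ie)\in C^+(V)_\RR,\qquad J^2=-1.
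$$
The same formula puts a weight one Hodge structure on every finite dimensional
left $C^+(V)$-module, in particular on $S$. Module maps are then morphisms of
Hodge structures.

In \cite[Proposition 3.8]{vG} the $S_k$ appear as representations of the
unitary Lie algebra $u(H)$. We recover that description in \ref{unitary} and
\ref{irred}. Neither is used in the proof of Theorem \ref{main}.

\subsection{The unitary Lie algebra.}\label{unitary}
As usual, $so(\psi)$ is identified with the span of the commutators
$[v,w]\in C^+(V)$, which acts on $V\subset C(V)$ by commutators. For
$q(v):=\frac14[\phi v,v]=-\frac12v\cdot(\phi v)$ one has
$$
[q(v),w]=\psi(v,w)\phi v-\psi(\phi v,w)v=\phi H(v,w)v.
$$
These maps span $u(H)$ over $\QQ$, because hermitian matrices are spanned by
those of rank one. The map $w\mapsto\phi H(v,w)v$ has trace $\phi H(v,v)$ over
$K$, and the derivation of $S$ which extends it is $\phi\epsilon_v\iota_v$. By
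Lemma \ref{key} and linearity,
\begin{equation}\label{der}
A\in u(H)\quad\text{acts on $S$ as}\quad\partial_A-\tfrac12\tr_K(A),
\end{equation}
where $\partial_A$ is the derivation extending $A$. Over a splitting field this
formula is well known, cf.\ \cite[\S4.2]{M}. The star operator in the next
proof is also known; see \cite[Lemma 3.21]{FL} for the middle degree.

\subsection{Proposition.}\label{irred}
{\it
Let $\delta:=(-1)^{m(m-1)/2}d_1\cdots d_m$ and let $D$ be the quaternion
algebra $(-d,\delta)$. The $S_k$ are representations of $u(H)$ over $\QQ$ with
$S_k\cong S_{m-k}$, and
$$
\End_{u(H)}(S_k)=K\quad(2k\neq m),\qquad\qquad\End_{u(H)}(S_k)\cong D\quad(2k=m).
$$
They are irreducible unless $2k=m$ and $\delta$ is a norm from $K$. In that
case $m\equiv2\;(4)$ and $S_k\cong(S_k')^{\oplus2}$, where $S_k'$ is
irreducible with endomorphism algebra $\QQ$.
}

\ts
By (\ref{der}) each $S_k$ is stable under $u(H)$. Let
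$\omega:=v_1\wedge\ldots\wedge v_m$ and define a $K$-antilinear bijection
$\star$ of $S$ by
$$
\star s_I:=v_{i_1}\cdots v_{i_k}\cdot\omega\;\in\;\QQ^*s_{I^c},
$$
where $I^c$ is the complement of $I$. Then $\star(a\cdot1)=a\cdot\omega$ for
all $a$ in the $\QQ$-algebra generated by the $v_j$, so $\star$ commutes with
the $v_j$. It also commutes with the $u_j$, since conjugation and passage to
$I^c$ each change the sign in (\ref{action}). As $v_j\cdot u_j=\phi v_j$, it
commutes with all of $C(V)$. Thus $S_k\cong S_{m-k}$. Moreover
$\star^2(1)=(v_1\cdots v_m)^2\cdot1=\delta$ and $1$ generates $S$, so
$\star^2=\delta$ and $K\oplus K\star\cong D$.

The $K$-span of $u(H)$ is $gl_K(V)$, under which the $\wedge^k_KV$ are
absolutely irreducible and pairwise non-isomorphic. So by (\ref{der}), $S_k$
has no non-trivial $u(H)$-stable $K$-subspace, and a $K$-linear $u(H)$-map
$S_k\rightarrow S_l$ is a scalar if $l=k$ and is zero otherwise. Any
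$g\in\End_{u(H)}(S_k)$ is the sum of the $u(H)$-maps
$g_\pm:=\frac12(g\pm\phi^{-1}g\phi)$. Both $g_+:S_k\rightarrow S_k$ and
$\star\circ g_-:S_k\rightarrow S_{m-k}$ are $K$-linear, which gives the
endomorphism algebras.

Let $U\subset S_k$ be an irreducible subrepresentation over $\QQ$. Then
$U+\phi U=S_k$, so either $S_k=U$ or $S_k=U\oplus\phi U\cong U^{\oplus2}$. By
Schur's lemma, the second case occurs exactly when $\End_{u(H)}(S_k)$ is not a
division algebra, that is, when $2k=m$ and $\delta$ is a norm. Then
$D\cong M_2(\End_{u(H)}(U))$, so $\End_{u(H)}(U)=\QQ$. Finally, exactly one
$d_j$ is negative, so if $m\equiv0\;(4)$ then $\delta$ is negative and is not a
norm.
\qed

\subsection{Theorem.}\label{main}
(van Geemen \cite[3.9, 3.10]{vG})
{\it
Let $(V,h,\psi)$, $K$, $\sigma$ and $m$ be as in \ref{setup}. Each $S_k$ is a
sub-Hodge structure of $(S,h_s)$, and $\ev$ gives an isomorphism of Hodge
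structures
$$
(C^+(V),h_s)\cong(S_0\oplus S_1\oplus\ldots\oplus S_m)^{\oplus2^{m-2}},
$$
where for $m=1$ the right hand side is to be read as $S_0$. The summands have
the following properties.
\begin{enumerate}
\item[i)]
$S_k=(\wedge^k_KV)(k-1)_\half$ for $0\leq k\leq m$. In particular
$S_1=V_\half$ and $S_0\cong K_{-\half}$.
\item[ii)]
The eigenspaces of $K$ in $S_k^{1,0}$ have dimensions
$$
\dim S^{1,0}_{k,\sigma}=\binom{m-1}{k-1},\qquad
\dim S^{1,0}_{k,\bar\sigma}=\binom{m-1}{k}.
$$
\item[iii)]
The map $\theta(v):=1\otimes\phi v-\phi\otimes v$ is an inclusion of Hodge
structures $V\hookrightarrow S_0\otimes_\QQ S_1$.
\end{enumerate}
}

\ts
The orthogonal decomposition (\ref{line}) gives
$$
(S_k)_\RR=\bigl(e\wedge(\wedge^{k-1}_\CC W)\bigr)\;\oplus\;\wedge^k_\CC W,
$$
where the first summand is zero if $k=0$. Apply Lemma \ref{key} with $v=e$ and
$x=i$. Since $H(e,e)=-1$, the element $J$ acts as $i$ on the first summand and
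as $-i$ on the second. Thus $S_k$ is a sub-Hodge structure, and Proposition
\ref{eval} gives the decomposition of $(C^+(V),h_s)$.

On these two summands, $h_s(z)$ and $\wedge^kh(z)$ act by the scalars
$$
h_s(z)=(z,\;\bar z),\qquad\qquad
\wedge^kh(z)=\bigl(z^2(z\bar z)^{k-1},\;(z\bar z)^k\bigr).
$$
Therefore
$$
h_s(z)=z^{-1}(z\bar z)^{-(k-1)}\wedge^k\!h(z),
$$
and by \ref{twists} the right hand side defines $(\wedge^k_KV)(k-1)_\half$. On
$S_0=K$ we have $h_s(z)=\bar z$, so $x\mapsto\bar x$ is an isomorphism of
rational Hodge structures $S_0\cong K_{-\half}$. This proves i).

By (\ref{types}), the first summand projects bijectively onto
$S^{1,0}_{k,\sigma}$ and the second onto $S^{1,0}_{k,\bar\sigma}$. As
$\dim_\CC W=m-1$, we get ii).

Part iii) is an explicit form of \cite[Proposition 2.8]{vG}. The map $\theta$
is injective because $1$ and $\phi$ are independent over $\QQ$. Both
$(\phi\otimes1)\theta(v)$ and $\theta(\bar\phi v)$ are equal to
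$d\otimes v+\phi\otimes\phi v$. After extending scalars to $\RR$ we thus have
$(x\otimes1)\theta(v)=\theta(\bar xv)$ for all $x\in\CC$. Also
$(1\otimes g)\theta(v)=\theta(gv)$ for every complex linear $g$. Hence
$$
\bigl(h_s(z)\otimes h_s(z)\bigr)\theta(v)=
\bigl(\bar z\otimes z^{-1}h(z)\bigr)\theta(v)=\theta(h(z)v),
$$
so $\theta$ is a morphism of Hodge structures.
\qed

\subsection{Remark.}
Fix $V$, $\psi$ and the action of $K$, and let $h$ vary, so that the negative
line $\CC e$ moves in the complex $(m-1)$-ball. The maps $\ev$ and $\theta$ do
not involve $h$, so the same maps work over the whole ball.

The element $J$ is a non-zero real multiple of $q(e)\in u(H)_\RR$. Hence, for
every $h$, the $u(H)$-subrepresentations of $S$ are sub-Hodge structures and
the $u(H)$-maps are morphisms. The converse holds for general $h$. Indeed, $q$
is a quadratic map whose values span $u(H)$. So a rational subspace of $S$
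which is not $u(H)$-stable can be stable under $q(e)$ only if $e$ satisfies a
non-trivial real quadratic equation. The same is true for commutation with a
rational endomorphism of $S$. For $e$ outside a countable union of quadrics,
Proposition \ref{irred} therefore lists the simple factors of the Kuga-Satake
variety and their endomorphism algebras.

\subsection{Example.}
For $m=2$ the isomorphism of the theorem is
$$
C^+(V)\longrightarrow(S_0\oplus S_2)\oplus S_1,\qquad
a\longmapsto(a\cdot1,\;a\cdot s),\qquad s:=s_{\{1\}}.
$$
It sends $1,\,u_1,\,u_2,\,u_1\cdot u_2$ to
$$
(1,s),\qquad(\phi,-\phi s),\qquad(\phi,\phi s),\qquad(-d,ds),
$$
which form a $\QQ$-basis of $S_0\oplus Ks$. Left multiplication by
$v_1\cdot v_2$ turns this into a basis of $S_2\oplus Ks_{\{2\}}$. The
Kuga-Satake fourfold is thus isogenous to $E^2\times A$. Here $E$ is an
elliptic curve with CM by $K$, and $A$ is an abelian surface with
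$H^1(A,\QQ)=V_\half$, on which the indefinite quaternion algebra
$(-d,-d_1d_2)$ acts.

\end{document}
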